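\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\bpa}{\bar\partial}
\newcommand{\hpa}{\hat\partial}
\newcommand{\ls}{\lesssim}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\ju}{\langle u\rangle}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of decay under the null condition]{A short proof of global existence and pointwise decay under the generalized null condition}
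\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Looi and Tohaneanu proved that semilinear wave equations with a generalized null form, on time-dependent asymptotically flat backgrounds with local energy decay, have global small solutions which decay like $\langle t+r\rangle^{-1}\langle t-r\rangle^{-1}$. We give a short, self-contained proof of their theorem. All pointwise gains for derivatives come from one identity for the d'Alembertian, used along the lines $x=\mathrm{const}$. Global existence follows from a contraction in the dual local energy space, and the decay rate from an induction on a single exponent, run twice.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the small data problem for wave equations with a null form nonlinearity, on three-dimensional asymptotically flat backgrounds which may depend on time. Looi and Tohaneanu \cite{LT} showed that a local energy estimate for the linear operator implies both global existence and the decay rate known from Minkowski space. We give a much shorter proof, with the same hypotheses and conclusions. The only results we quote are the Sobolev and Hardy inequalities, Kirchhoff's formula, and the standard theory of hyperbolic equations on bounded time intervals.

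Section~\ref{sec:notation} fixes notation and states the theorem. Global existence is proved in Sections~\ref{sec:pointwise} and~\ref{sec:existence}, and pointwise decay in Sections~\ref{sec:prelim} and~\ref{sec:iteration}.

\subsection{Statement of the result}

We consider the problem
\begin{equation}\label{eq:problem}
P\phi=Q[\pa\phi,\pa\phi],\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1)
\end{equation}
on $[0,\infty)\times\R^3$, where
\[
P=\pa_\alpha g^{\alpha\beta}\pa_\beta+g^\omega\Delta_\omega+B^\alpha\pa_\alpha+V
\]
and $\Delta_\omega$ is the spherical Laplacian. The operator $P$ approaches $\Box=-\pa_t^2+\Delta$ as $r=|x|\to\infty$. It need not be close to $\Box$ for bounded $r$, and it need not settle down as $t\to\infty$. Each term of the quadratic form $Q$ contains a derivative tangent to the outgoing light cones. Theorem~\ref{thm:main} says that if $P$ has strong local energy decay, then small data give global solutions, and these decay like $\la t+r\ra^{-1}\la t-r\ra^{-1}$ when the data are localized. Three things make our proof short.

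First, with $S=t\pa_t+r\pa_r$, we have
\begin{equation}\label{eq:identity}
r^2\Box=(t^2-r^2)\pa_t^2-2t\pa_tS+S^2+S+\Delta_\omega .
\end{equation}
Apart from the commutator fields, only $\pa_t$ appears on the right. For fixed $x$ this is an ordinary differential equation in $t$. In $L^2_t$ it gives a Klainerman--Sobolev inequality (Proposition~\ref{prop:KS}). In $L^\infty_t$ it gives the extra decay of derivatives (Lemma~\ref{lem:derivative}). Each argument covers the interior, the light cone and the exterior at once. Together they replace the three families of space-time regions, the Hardy inequality near the cone, the $L^2$ estimate for the Lagrangian, and the Lorentz boosts used in \cite{LT}.

Second, local energy decay implies a weak ghost weight estimate with no loss of derivatives. This makes $Q$ a bounded bilinear map into $LE^*$, so a contraction replaces the bootstrap with two levels of energy. It also bounds the energies of all orders when only a fixed number of them are small.

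Third, the decay argument uses a single family of weights $\la t+r\ra^{b-1}\la t-r\ra^{-c}$ and a single estimate for the fundamental solution. We lower $b$ to zero twice, once with $c$ small and once with $c=1$. Short times and the exterior region need no separate treatment.

\subsection{History}

Small solutions of $\Box\phi=(\pa_t\phi)^2$ can blow up \cite{J81}. Christodoulou \cite{Ch} and Klainerman \cite{K} proved that the null condition prevents this. Proofs built on local energy estimates go back to Keel, Smith and Sogge \cite{KSS} for almost global existence; for null forms see \cite{MS}, and \cite{FMM} for a particularly short argument on Minkowski space. Variable coefficients were treated in \cite{WY,Y}. More recently, Luk and Oh \cite{LO} found late time tails for solutions with known weak decay, when the coefficients become stationary and have expansions at null infinity. Hintz \cite{H} obtained global existence results from estimates on space-times which settle down to Kerr. We know of no earlier proof of Theorem~\ref{thm:main} in its full generality other than that of \cite{LT}.

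Several of our ingredients are known. The plan of alternating the fundamental solution, a gain for derivatives, and local energy decay in the interior is that of Metcalfe, Tataru and Tohaneanu \cite{MTT}, developed further in \cite{L1,LT}. From \cite{LT} we also take the commutation rule for generalized null forms and the use of the divergence structure of $P-\Box$. Identities such as \eqref{eq:identity} underlie the estimates of Klainerman and Sideris \cite{KS}, and the mean value argument in Lemma~\ref{lem:derivative} is the one behind Landau's interpolation inequality. Ghost weights are due to Alinhac \cite{Al}. Lemma~\ref{lem:flat} is a weighted estimate in the style of John \cite{J79} and Asakura \cite{As}. The cutoff in time in Lemma~\ref{lem:interior}, which avoids the second Morawetz estimate of \cite{LT}, appears in Looi's paper \cite[Section~6]{L2}. Our contribution is the one-dimensional treatment of \eqref{eq:identity} and the way these tools are combined.

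\section{Notation and statement of the main theorem}\label{sec:notation}

\subsection{Notation}

We set $\la a\ra=1+|a|$, $\omega=x/r$, and
\[
u=t-r,\qquad v=t+r,\qquad \nu=\min(\jr,\ju),\qquad \Lambda=\jv/\jr .
\]
Since $\max(\jr,\ju)\approx\jv$, we have $\nu\approx\jr\ju/\jv$ and $1\le\Lambda\ls\ju$.

Let $Z$ be the family formed by the translations $\pa=(\pa_t,\pa_x)$, the rotations $\Omega_{ij}=x_i\pa_j-x_j\pa_i$, and $S$. We write $f_J=Z^Jf$ and $f_{\le m}=(f_J)_{|J|\le m}$. For functions of $x$ alone, the same notation refers to the fields $\pa_x,\Omega,r\pa_r$. The fields $Z$ span a Lie algebra in which the translations form an ideal. Hence their order is immaterial and $|(\pa f)_{\le m}|\approx|\pa f_{\le m}|$. Also, $\Box f_J$ is a linear combination of the $(\Box f)_I$ with $|I|\le|J|$. The class $S^Z(W)$ consists of the smooth $f$ such that $|f_J|\ls_JW$ for every $J$.

The tangential derivatives are $\bpa_i=\pa_i+\omega_i\pa_t$. For $r\ge1$ they generate the same module over $S^Z(1)$ as $\pa_t+\pa_r$ and the angular derivatives $\pa_i-\omega_i\pa_r$. We abbreviate
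\[
|\hpa f|=|\pa f|+\jr^{-1}|f|,\qquad |Df|=|\bpa f|+\jr^{-1}|\pa f| .
\]
From $S=t\pa_t+r\pa_r$, $\;r\pa_i=\omega_ir\pa_r+\sum_j\omega_j\Omega_{ji}$ and $r(\pa_t+\pa_r)=S-u\pa_t$ we get
\begin{align}
\jv|\pa_tf|&\ls|Sf|+\jr|\pa f|,\label{eq:dt}\\
\jr|\pa f|&\ls|f_{\le1}|+\jv|\pa_tf|,\label{eq:dx}\\
|Df|&\ls\jr^{-1}|f_{\le1}|+\ju\jv^{-1}|\pa f|.\label{eq:D}
\end{align}
The last bound is trivial if $\ju\approx\jv$; otherwise $r\approx\jv$.

\subsection{Local energy norms}

Let $A_R=\{R\le\jr<2R\}$ for $R=1,2,4,\dots$. On a time interval $I$, which is $[0,\infty)$ unless indicated, put
\[
\|f\|_{LE^1(I)}=\sup_RR^{-1/2}\|\hpa f\|_{L^2(I\times A_R)},\qquad
\|F\|_{LE^*(I)}=\sum_RR^{1/2}\|F\|_{L^2(I\times A_R)} .
\]
For each $\delta>0$, dyadic summation gives
\begin{equation}\label{eq:sum}
\|\jr^{-(1+\delta)/2}\hpa f\|_{L^2L^2}\ls\|f\|_{LE^1},\qquad
\|F\|_{LE^*}\ls\|\jr^{1/2+\delta}F\|_{L^2L^2}.
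\end{equation}

\begin{definition}
The operator $P$ has \emph{strong local energy decay} if, for each $m\ge0$ and uniformly in $I=[T_0,T_1)\subset[0,\infty)$,
\begin{equation}\label{eq:SLED}
\|\pa w_{\le m}\|_{L^\infty L^2(I)}+\|w_{\le m}\|_{LE^1(I)}
\ls_m\|\pa w_{\le m}(T_0)\|_{L^2}+\|(Pw)_{\le m}\|_{(L^1L^2+LE^*)(I)} .
\end{equation}
\end{definition}

\subsection{Statement of the main theorem}

We assume that $P$ is hyperbolic: its principal symbol is Lorentzian and the slices $t=\mathrm{const}$ are spacelike. Let $\mathbf m$ be the Minkowski metric and $h=g-\mathbf m$. For some $\sigma>0$ we require
\begin{equation}\label{eq:coeff}
h^{\alpha\beta},\,B^\alpha\in S^Z(\jr^{-1-\sigma}),\qquad
\pa B^\alpha,\,V,\,g^\omega\in S^Z(\jr^{-2-\sigma}),\qquad g^\omega=g^\omega(t,r).
\end{equation}
We may assume $\sigma\le1/2$, and we fix $\delta=\sigma/6$ for the rest of the paper.

A \emph{generalized null form} is a bilinear form $Q[\pa f,\pa w]$ with coefficients in $S^Z(1)$ which, outside some ball $\{r\le r_0\}$, is a finite sum of terms $q\,\pa f\,\bpa w$ with $q\in S^Z(1)$. We write $Q$ alone for $Q[\pa\phi,\pa\phi]$, and we measure the data by
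\[
E_m=\|\pa_x(\phi_0)_{\le m}\|_{L^2}+\|(\phi_1)_{\le m}\|_{L^2}.
\]

\begin{theorem}[Looi--Tohaneanu \cite{LT}]\label{thm:main}
Suppose that $P$ satisfies \eqref{eq:SLED} and \eqref{eq:coeff}, and that $Q$ is a generalized null form.
\begin{enumerate}
\item[(i)] There is $\epsilon_0>0$ such that \eqref{eq:problem} has a unique solution for all $t\ge0$ whenever $(\phi_0,\phi_1)\in H^{15}\times H^{14}$ and $E_{14}\le\epsilon_0$.
\item[(ii)] For every $m$ there is $N>m$ with the following property. If in addition
\begin{equation}\label{eq:data}
\|\jr^{1/2}(\phi_0)_{\le N}\|_{L^2}+\|\jr^{3/2}(\phi_1)_{\le N}\|_{L^2}\le C,
\end{equation}
then
\[
|\phi_{\le m}|\ls\jv^{-1}\ju^{-1},\qquad|\pa\phi_{\le m}|\ls\jr^{-1}\ju^{-2}.
\]
\end{enumerate}
\end{theorem}

Uniqueness is understood in $C_tH^{15}\cap C^1_tH^{14}$. The number $\epsilon_0$ does not depend on $m$, and $C$ need not be small. As in \cite{LT}, the implicit constants in (ii) may depend on the data; ours depend only on $P$, $Q$, $m$ and $C$.

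\subsection{Consequences of the assumptions}

We have $\Delta_\omega=\sum_{i<j}\Omega_{ij}^2=\pa_i(r^2\delta_{ij}-x_ix_j)\pa_j$. Since $g^\omega$ is radial, it follows that
\begin{equation}\label{eq:H}
P=\pa_\alpha(\mathbf m^{\alpha\beta}+H^{\alpha\beta})\pa_\beta+B^\alpha\pa_\alpha+V,
\qquad H^{\alpha\beta}=H^{\beta\alpha}\in S^Z(\jr^{-\sigma}).
\end{equation}

\begin{lemma}
For every $m\ge0$,
\begin{align}
|Q[\pa f,\pa w]_{\le m}|&\ls\sum_{j+k\le m}|\pa f_{\le j}|\,|Dw_{\le k}|,\label{eq:null}\\
|((P-\Box)w)_{\le m}|&\ls\jr^{-1-\sigma}|\hpa w_{\le m+1}|.\label{eq:pert}
\end{align}
If $w$ has Cauchy data $(w_0,w_1)$, then at $t=0$
\begin{equation}\label{eq:t0}
|\pa w_{\le m}|\ls|\pa_x(w_0)_{\le m}|+|(w_1)_{\le m}|+\jr^{-1}|w_0|+|(Pw)_{\le m-1}|,
\end{equation}
and the same holds with $\Box$ in place of $P$.
\end{lemma}

\begin{proof}
For bounded $r$ we have $|Dw|\approx|\pa w|$, and \eqref{eq:null} is Leibniz's rule. For large $r$ we use in addition that $[S,\bpa_i]$ and $[\Omega,\bpa_i]$ are constant combinations of the $\bpa_j$, while $[\pa,\bpa_i]=(\pa\omega_i)\pa_t$ with $\pa\omega_i\in S^Z(r^{-1})$.

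The bound \eqref{eq:pert} follows from \eqref{eq:coeff} and $|(\Delta_\omega w)_{\le m}|\ls\jr|\pa w_{\le m+1}|$.

For \eqref{eq:t0}, note that $S=r\pa_r$ at $t=0$. Terms with at most one time derivative are therefore given by the data. The others are removed by induction on the number of time derivatives, using
\[
g^{00}\pa_t^2w\in Pw+S^Z(1)\pa_x\pa w+S^Z(1)\pa w+S^Z(\jr^{-2})w .
\]
Here $g^{00}$ is bounded away from zero at $t=0$, and $|(w_0)_{\le m}|\ls|w_0|+\jr|\pa_x(w_0)_{\le m}|$.
\end{proof}

\section{Pointwise bounds from local energy}\label{sec:pointwise}

The embedding $H^2\subset L^\infty$, rescaled to an annulus, shows that a function on $\R^3$ satisfies
\begin{equation}\label{eq:annulus}
|f(x)|^2\ls\jr^{-3}\int_{\la y\ra\approx\jr}|f_{\le2}(y)|^2\,dy .
\end{equation}
For $r\ge1$ one can integrate over $r/2\le|y|\le2r$ and use only $r\pa_r$ and $\Omega$. For $r\le1$ only $\pa_x$ is needed. We first deduce bounds for the norms
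\[
\|f\|_x=\|f(\cdot,x)\|_{L^2(0,\infty)}.
\]

\begin{lemma}\label{lem:trace}
Uniformly in $x$,
\[
\|f\|_x\ls\|f_{\le2}\|_{LE^1},\qquad
\|\jv\pa_tf\|_x\ls\|f_{\le3}\|_{LE^1},\qquad
\jr^2\|f\|_x\ls\|f_{\le2}\|_{LE^*}.
\]
\end{lemma}

\begin{proof}
For $r\ge1$, apply \eqref{eq:annulus} to $y\mapsto f(\tau|y|,y)$ and integrate in $\tau>0$. On this function the radial field $y\cdot\pa_y$ acts as $S$. For $r\le1$, apply \eqref{eq:annulus} at fixed $t$ and integrate in $t$. In both cases
\[
\|f\|_x\ls\jr^{-3/2}\|f_{\le2}\|_{L^2([0,\infty)\times\{\la y\ra\approx\jr\})}.
\]
This gives the first and third bounds, and also $\jr\|\pa f\|_x\ls\|f_{\le2}\|_{LE^1}$. The second bound then follows from \eqref{eq:dt}.
\end{proof}

To obtain \eqref{eq:identity}, substitute $r\pa_r=S-t\pa_t$ in $r^2\Box=-r^2\pa_t^2+(r\pa_r)^2+r\pa_r+\Delta_\omega$, and note that $S$ commutes with $t\pa_t$. We shall use the identity on the segments
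\begin{equation}\label{eq:segment}
[t,t+\tfrac12\ju]\times\{x\},
\end{equation}
along which $\jr$, $\ju$ and $\jv$ change by at most a factor of two.

\begin{proposition}\label{prop:KS}
For every $m\ge0$,
\begin{align}
\jv^{1/2}|w_{\le m}|&\ls\|w_{\le m+3}\|_{LE^1},\label{eq:KS0}\\
\jr\ju^{1/2}|\pa w_{\le m}|+\jr\jv^{1/2}|Dw_{\le m}|&\ls\|w_{\le m+4}\|_{LE^1}+\|(Pw)_{\le m+2}\|_{LE^*}.\label{eq:KS1}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{eq:pert} we may replace $P$ by $\Box$, and it is then enough to take $m=0$. We use the one-dimensional inequality
\begin{equation}\label{eq:1d}
\ell\,|f(t)|^2\ls\int_t^{t+\ell}\bigl(|f|^2+\ell^2|\pa_tf|^2\bigr)\,dt' .
\end{equation}
With $f=w$ and $\ell=\jv$, this and Lemma~\ref{lem:trace} give \eqref{eq:KS0}.

Let $M$ be the right side of \eqref{eq:KS1}. Since $\ju\jv\le|uv|+2\jv$, the identity \eqref{eq:identity} implies
\[
\ju\jv|\pa_t^2w|\ls\jv|\pa_tw_{\le1}|+|w_{\le2}|+r^2|\Box w| .
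\]
Lemma~\ref{lem:trace} therefore yields
\[
\|\jv\pa_tw\|_x+\|\ju\jv\pa_t^2w\|_x\ls M.
\]
Now \eqref{eq:1d}, with $f=\pa_tw$ and $\ell=\ju/2$, gives $\jv\ju^{1/2}|\pa_tw|\ls M$. We also have $\jv^{1/2}|w_{\le1}|\ls M$ by \eqref{eq:KS0}. The bound for $\pa w$ follows from \eqref{eq:dx}, and the bound for $Dw$ then follows from \eqref{eq:D}.
\end{proof}

\section{The proof of small data global existence}\label{sec:existence}

For $I=[T_0,T_1)$ define
\[
\|w\|_{X^m(I)}=\|\pa w_{\le m}\|_{L^\infty L^2(I)}+\|w_{\le m}\|_{LE^1(I)}
+\|\jv^{2\delta-1/2}\ju^{-1/2}Dw_{\le m}\|_{L^2L^2(I)},
\]
and on $[0,\infty)$ put
\[
\cN_m(w)=\|w\|_{X^m}+\|(Pw)_{\le m}\|_{LE^*}.
\]
The last term of the $X^m$ norm is a ghost weight term, weakened by the power of $\jv$. The weakening is what lets us handle the slowly decaying coefficients $H$ in \eqref{eq:H}.

\begin{lemma}\label{lem:ghost}
Uniformly in $I$,
\[
\|w\|_{X^m(I)}\ls\|\pa w_{\le m}(T_0)\|_{L^2}+\|(Pw)_{\le m}\|_{LE^*(I)}.
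\]
\end{lemma}

\begin{proof}
Call the right side $M$. By \eqref{eq:SLED} and \eqref{eq:sum}, only the part of the last norm involving $\bpa$ remains to be bounded. Let $\psi=w_J$ with $|J|\le m$, and let $\gamma=\mathbf m+H$. Commuting $Z^J$ through \eqref{eq:H} gives
\[
\pa_\alpha(\gamma^{\alpha\beta}\pa_\beta\psi)=f,\qquad
|f|\ls|(Pw)_{\le m}|+\jr^{-\sigma}|\hpa w_{\le m}| .
\]
The energy current
$e^\alpha=\gamma^{\alpha\beta}\pa_\beta\psi\,\pa_t\psi-\frac12\delta^\alpha_0\gamma^{\beta\kappa}\pa_\beta\psi\,\pa_\kappa\psi$
satisfies
\[
\pa_\alpha e^\alpha=f\pa_t\psi+O(\jr^{-\sigma}|\pa\psi|^2),\qquad
e^\alpha\pa_\alpha u=-\tfrac12|\bpa\psi|^2+O(\jr^{-\sigma}|\pa\psi|^2).
\]
Take the Lipschitz weight $a=\jv^{4\delta-1}\operatorname{sgn}(u)\log\ju$. Then
\[
|a|\ls\jv^{5\delta-1},\qquad
\pa_\alpha a=\jv^{4\delta-1}\ju^{-1}\pa_\alpha u+O(\jv^{5\delta-2}).
\]
We integrate $\pa_\alpha(ae^\alpha)$ over $I\times\R^3$. Because $\sigma=6\delta\le1$, we obtain
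\[
\iint\jv^{4\delta-1}\ju^{-1}|\bpa\psi|^2
\ls\|\pa\psi\|_{L^\infty L^2}^2+\iint|(Pw)_{\le m}|\,|\pa\psi|+\iint\jr^{-1-\delta}|\hpa w_{\le m}|^2 .
\]
Each term on the right is $O(M^2)$, by \eqref{eq:SLED}, Cauchy--Schwarz on each $A_R$, and \eqref{eq:sum}.
\end{proof}

\begin{lemma}\label{lem:bilinear}
Let $m'=\lfloor m/2\rfloor+4$. Then
\[
\|Q[\pa f,\pa w]_{\le m}\|_{LE^*(I)}\ls\la T_0\ra^{-\delta}
\bigl(\cN_{m'}(f)\|w\|_{X^m(I)}+\|f\|_{X^m(I)}\cN_{m'}(w)\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:sum} it suffices to bound $\jr^{1/2+\delta}Q[\pa f,\pa w]_{\le m}$ in $L^2L^2$. In each term of \eqref{eq:null}, we apply \eqref{eq:KS1} to a factor which carries at most $m/2$ vector fields. This leaves
\[
\cN_{m'}(f)\,\jr^{\delta-1/2}\ju^{-1/2}|Dw_{\le m}|
+\cN_{m'}(w)\,\jr^{\delta-1/2}\jv^{-1/2}|\pa f_{\le m}| .
\]
Since $3\delta\le1/2$ and $\max(\jr,\ju)\approx\jv$,
\begin{align*}
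\jr^{\delta-1/2}\jv^{-1/2}&\le\jv^{-\delta}\jr^{-1/2-\delta},\\
\jr^{\delta-1/2}\ju^{-1/2}&\ls\jv^{-\delta}\bigl(\jr^{-1/2-\delta}+\jv^{2\delta-1/2}\ju^{-1/2}\bigr).
\end{align*}
The claim follows from \eqref{eq:sum}, the bound $|Dw|\ls|\pa w|$, and $\jv\ge\la T_0\ra$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Consider the Banach space of functions $F$ with $\|F\|:=\|F_{\le14}\|_{LE^*}<\infty$. Let $\phi^F$ solve the linear equation $P\phi^F=F$ with data $(\phi_0,\phi_1)$. By \eqref{eq:1d} we have $\|F_{\le13}(0)\|_{L^2}\ls\|F\|$. Hence \eqref{eq:t0}, Hardy's inequality and Lemma~\ref{lem:ghost} give
\[
\cN_{14}(\phi^F)\ls\epsilon_0+\|F\|,\qquad
\cN_{14}(\phi^F-\phi^{F'})\ls\|F-F'\| .
\]
By Lemma~\ref{lem:bilinear}, the map $F\mapsto Q[\pa\phi^F,\pa\phi^F]$ has size $O(\epsilon_0^2)$ and Lipschitz constant $O(\epsilon_0)$ on the ball $\|F\|\le\epsilon_0$. For small $\epsilon_0$ it is a contraction of this ball. Its fixed point gives a global solution $\phi$ with $\cN_{14}(\phi)\ls\epsilon_0$. Uniqueness follows from the usual energy estimate for the difference of two solutions on a bounded time interval.
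\end{proof}

Higher energies are bounded without any further smallness.

\begin{proposition}\label{prop:high}
Let $\phi$ be this solution, and suppose that $E_m<\infty$ for some $m\ge14$. Then $\cN_m(\phi)$ is bounded in terms of $m$ and $E_m$.
\end{proposition}

\begin{proof}
We use induction. Let $m\ge15$ and assume that $K=\cN_{m-1}(\phi)$ is bounded. Since $m'\le m-1$, the bounds \eqref{eq:null} and \eqref{eq:KS1} give
\[
|Q_{\le m}|\ls K\jr^{-1}|\pa\phi_{\le m}|.
\]
On a bounded time interval, the standard propagation of regularity by Gronwall's inequality therefore bounds $\pa\phi_{\le m}$ in $L^\infty L^2$; the initial energy is controlled by \eqref{eq:t0}. On such an interval $Q_{\le m}$ is then bounded in $LE^*$, and $\phi$ is bounded in $X^m$. For $I=[T_0,T_1)$ with $T_1<\infty$, Lemmas~\ref{lem:ghost} and~\ref{lem:bilinear} give
\[
\|\phi\|_{X^m(I)}\ls\|\pa\phi_{\le m}(T_0)\|_{L^2}+K\la T_0\ra^{-\delta}\|\phi\|_{X^m(I)} .
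\]
Choose $T_0$ so large, depending on $m$ and $K$, that the last term can be absorbed, and let $T_1\to\infty$. This bounds $\|\phi\|_{X^m}$. Lemma~\ref{lem:bilinear} then bounds $\|Q_{\le m}\|_{LE^*}$.
\end{proof}

\begin{remark}
The order $14$ entered only through $m'\le m$ for $m=14$ and $m'\le m-1$ for $m\ge15$. The same proof works with $8$ in place of $14$.
\end{remark}

\section{Preliminaries to the iteration}\label{sec:prelim}

\subsection{Conventions and starting bounds}

From now on $\phi$ is the solution constructed above, and its data satisfy \eqref{eq:data}. A \emph{weight} is a product of real powers of $\jr$, $\ju$, $\jv$ and $\nu$. For a weight $W$ and a function $f$ built from $\phi$, the notation
\[
f\in\cO(W)
\]
means that for each $m$ we have $|f_{\le m}|\ls W$, provided that $N$ in \eqref{eq:data} is large enough in terms of $m$. Each lemma below loses finitely many vector fields and is applied finitely many times, so we need not count the losses. The iteration uses the weights
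\[
W_{b,c}=\jv^{b-1}\ju^{-c},\qquad b\ge0,\quad0<c\le1,
\]
for which
\begin{equation}\label{eq:Wnu}
W_{b,c}/\nu\approx\jr^{-1}\jv^b\ju^{-1-c}.
\end{equation}
Our goal is $\phi\in\cO(W_{0,1})$.

Since \eqref{eq:data} bounds $E_{N-1}$, Propositions~\ref{prop:high} and~\ref{prop:KS} and the estimate \eqref{eq:null} give
\begin{equation}\label{eq:start}
\phi\in\cO(\jv^{-1/2}),\qquad
|Q_{\le m}|\ls\jr^{-1}\jv^{-1/2}|\pa\phi_{\le m}| .
\end{equation}
As $\sigma\le1/2$, the nonlinearity is now no larger than the linear error \eqref{eq:pert}. Thus
\begin{equation}\label{eq:box}
|(\Box\phi)_{\le m}|\ls\jr^{-1-\sigma}|\hpa\phi_{\le m+1}| .
\end{equation}

\subsection{The initial data}\label{ss:data}

We say that $w$ has \emph{good data} if $|\hpa w_{\le m}(0,x)|\ls\jr^{-3}$ for each $m$, with the same convention about $N$. Since $|w_{\le m}|\ls|w|+\jr|\pa w_{\le m}|$ at $t=0$, it is enough to check that $|w|\ls\jr^{-2}$ and $|\pa w_{\le m}|\ls\jr^{-3}$ there. If $w$ has good data, so does $\pa w$.

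The solution $\phi$ has good data. Indeed, \eqref{eq:annulus}, \eqref{eq:data} and $\jr|\pa_xf|\ls|f_{\le1}|$ give
\[
|(\phi_0)_{\le m}|\ls\jr^{-2},\qquad
|\pa_x(\phi_0)_{\le m}|+|(\phi_1)_{\le m}|\ls\jr^{-3}.
\]
By \eqref{eq:t0} we then have $|\pa\phi_{\le m}|\ls\jr^{-3}+|\pa\phi_{\le m-1}|^2$ at $t=0$, and we conclude by induction on $m$.

\subsection{An estimate for the fundamental solution}

\begin{lemma}\label{lem:flat}
Let $b\ge0$, $0<c\le1$ and $0\le s<1$. If $w$ has good data and
\[
\Box w\in\cO\bigl(\jr^{-2}\jv^{b-c}\ju^{-1-\delta}\Lambda^s\bigr),
\]
then $w\in\cO(W_{b,c}\Lambda^s)$.
\end{lemma}

\begin{proof}
Each $w_J$ satisfies the same hypotheses, so it suffices to bound $|w|$. We use Kirchhoff's formula, together with the fact that the mean of $f(|y|)$ over the sphere $|y-x|=\tau$ is
\[
\frac1{2r\tau}\int_{|r-\tau|}^{r+\tau}\rho f(\rho)\,d\rho .
\]
Note that $v-|u|=2\min(r,t)$. Up to a constant, the Cauchy data contribute at most
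\[
\frac1{rt}\int_{|u|}^v\rho\bigl(\la\rho\ra^{-2}+t\la\rho\ra^{-3}\bigr)\,d\rho
\le\frac{v+t}{rt}\int_{|u|}^v\frac{d\rho}{\la\rho\ra^2}
=\frac{v+t}{rt}\cdot\frac{2\min(r,t)}{\ju\jv}\le\frac6{\ju\jv},
\]
which is acceptable.

In the Duhamel term we use the null coordinates $u'=t'-\rho$ and $v'=t'+\rho$ of the source point. Up to a constant, this term is at most
\[
\frac1r\int_{|u|}^v\int_{-v'}^u\la\rho\ra^{-1-s}\la v'\ra^{b-c+s}\la u'\ra^{-1-\delta}\,du'\,dv' .
\]
In this region $v'\le v$ and $2\rho=v'-u'\ge v'-|u|$. Moreover, splitting at $u'=v'/2$ shows that
\[
\int_{-v'}^{v'}\la v'-u'\ra^{-1}\la u'\ra^{-1-\delta}\,du'\ls\la v'\ra^{-1}.
\]
With $z=v'-|u|$, the Duhamel term is therefore bounded by a multiple of
\[
\frac{\jv^b}r\int_0^{2r}(\ju+z)^{s-1-c}\la z\ra^{-s}\,dz .
\]
If $r\le\max(1,t/2)$, then $\ju+z\approx\ju\approx\jv$, and the integral is $O(\jv^{s-1-c}\,r\jr^{-s})$. Otherwise $r\approx\jv$, and the integral is at most
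\[
\int_0^\infty(\ju+z)^{s-1-c}z^{-s}\,dz\approx\ju^{-c}.
\]
In both cases we obtain $W_{b,c}\Lambda^s$.
\end{proof}

\subsection{Derivative bounds}

\begin{lemma}\label{lem:derivative}
Let $W$ be a weight. If $w\in\cO(W)$ and $\Box w\in\cO(\jr^{-1}W/\nu)$, then $\pa w\in\cO(W/\nu)$.
\end{lemma}

\begin{proof}
Again it suffices to bound $|\pa w|$. We rewrite \eqref{eq:identity} as
\[
\pa_t\Phi=r^2\Box w-(S^2+3S+2+\Delta_\omega)w,\qquad
\Phi:=uv\,\pa_tw-2t(S+1)w .
\]
Fix $(t,x)$. All weights are comparable to constants on the segment \eqref{eq:segment}, which has length $\ju/2$. By the mean value theorem, $|\pa_tw|\ls W/\ju$ at some point of the segment. At that point $|\Phi|\ls\jv W$. On the whole segment,
\[
|\pa_t\Phi|\ls\jr W/\nu\approx\jv W/\ju .
\]
Hence $|\Phi(t,x)|\ls\jv W$, and so $|uv\,\pa_tw|\ls\jv W$ at $(t,x)$. Since also $|\pa_tw|\ls W$, we have $\ju|\pa_tw|\ls W$. Now \eqref{eq:dx} gives $\jr|\pa w|\ls W\jv/\ju$, which is the claim.
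\end{proof}

\begin{proposition}\label{prop:derivative}
If $\phi\in\cO(W)$ for a weight $W$, then
\[
\pa\phi\in\cO(W/\nu),\qquad
\Box\phi\in\cO(\jr^{-1-\sigma}W/\nu),\qquad
Q\in\cO(\jr^{-1}W^2/\nu).
\]
\end{proposition}

\begin{proof}
We have $\pa\phi\in\cO(W\nu^{-\theta})$ for $\theta=0$, because $\pa$ belongs to $Z$. Suppose this holds for some $\theta\in[0,1]$, and let $\theta'=\min(1,\theta+\sigma)$. By \eqref{eq:box}, $\Box\phi\in\cO(\jr^{-1}W\nu^{-\theta'})$. Lemma~\ref{lem:derivative}, applied with the weight $W\nu^{1-\theta'}\ge W$, gives $\pa\phi\in\cO(W\nu^{-\theta'})$. After finitely many steps we reach $\theta=1$.

The second claim now follows from \eqref{eq:box}. By \eqref{eq:D} we have $|D\phi_{\le m}|\ls W/\jr$, so the third follows from \eqref{eq:null}.
\end{proof}

\subsection{Converting $r$ decay to $t$ decay}

\begin{lemma}\label{lem:interior}
If $\phi\in\cO(W_{b+\delta,c})$ and $\phi\in\cO(\Lambda^{1-\delta}W_{b,c})$, then $\phi\in\cO(W_{b,c})$.
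\end{lemma}

\begin{proof}
Where $t\le4$ or $r\ge t/4$ we have $\Lambda\approx1$, and there is nothing to prove. Consider a point $(T,x)$ with $T\ge4$ and $|x|\le T/4$. Let $\chi=\chi_0(t/T,r/T)$ be a smooth cutoff which equals $1$ on a neighborhood of $\{t=T,\ r\le T/4\}$ and is supported in
\[
\mathcal C=\{|t-T|\le T/4,\ r\le T/2\}.
\]
On $\mathcal C$ we have $\ju\approx\jv\approx T$, $\nu\approx\jr$, and $W_{b,c}\approx W_T:=T^{b-1-c}$.

The cutoff commutes with $\Delta_\omega$, and $Z^J\pa^k\chi=O(T^{-k})$. So by \eqref{eq:coeff}, the function $F=P(\chi\phi)$ satisfies
\[
|F_{\le m}|\ls T^{-1}|\hpa\phi_{\le m}|+|Q_{\le m}|
\]
on its support. We apply Proposition~\ref{prop:derivative} to the second hypothesis to bound the first term. For the second term we apply it to the first hypothesis and use \eqref{eq:start}. For each $m$ this gives
\[
R^2|F_{\le m}|\ls\bigl((R/T)^\delta+T^{\delta-1/2}\bigr)W_T
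\qquad\text{when }\jr\approx R .
\]
Since $\chi\phi$ vanishes near $t=0$, the estimates \eqref{eq:KS0} and \eqref{eq:SLED} yield
\[
|\phi_{\le m}(T,x)|\ls T^{-1/2}\|F_{\le m+3}\|_{LE^*}
\ls\sum_{R\ls T}R^2\sup_{\jr\approx R}|F_{\le m+3}|
\ls(1+T^{\delta-1/2}\log T)W_T\ls W_T .\qedhere
\]
\end{proof}

\section{The iteration}\label{sec:iteration}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We prove that for every $b\ge0$,
\begin{equation}\label{eq:step}
\phi\in\cO(W_{b+\delta,c})\quad\Longrightarrow\quad\phi\in\cO(W_{b,c}),
\end{equation}
first for $c=\delta$ and then for $c=1$. By Lemma~\ref{lem:interior}, it is enough each time to show that $\phi\in\cO(\Lambda^{1-\delta}W_{b,c})$. Recall that $\sigma=6\delta\le1-\delta$ and $\jr^{-\sigma}=\jv^{-\sigma}\Lambda^\sigma$.

\medskip\noindent\emph{The case $c=\delta$.}
Assume $\phi\in\cO(W_{b+\delta,\delta})$. By Proposition~\ref{prop:derivative} and \eqref{eq:Wnu},
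\[
\Box\phi\in\cO\bigl(\jr^{-2-\sigma}\jv^{b+\delta}\ju^{-1-\delta}\bigr)
\subset\cO\bigl(\jr^{-2}\jv^{b-\delta}\ju^{-1-\delta}\Lambda^\sigma\bigr).
\]
Lemma~\ref{lem:flat} gives $\phi\in\cO(\Lambda^\sigma W_{b,\delta})$, and \eqref{eq:step} follows.

By \eqref{eq:start}, $\phi\in\cO(W_{b,\delta})$ for every $b\ge1$. We start from such a $b$ which is a multiple of $\delta$ and apply \eqref{eq:step} repeatedly. This gives $\phi\in\cO(W_{0,\delta})$. Proposition~\ref{prop:derivative} then gives
\begin{equation}\label{eq:Qfinal}
Q\in\cO\bigl(\jr^{-2}\jv^{-1}\ju^{-1-2\delta}\bigr),
\end{equation}
which is all we need to know about the nonlinearity.

\medskip\noindent\emph{The case $c=1$.}
Assume $\phi\in\cO(W_{b+\delta,1})$. We write the equation as $\Box\phi=\pa_\alpha G^\alpha+G+Q$, where
\[
G^\alpha=-h^{\alpha\beta}\pa_\beta\phi-B^\alpha\phi,\qquad
G=-g^\omega\Delta_\omega\phi-(V-\pa_\alpha B^\alpha)\phi .
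\]
By \eqref{eq:coeff}, and because $\jr,\ju\le\jv$,
\begin{align*}
G^\alpha&\in\cO\bigl(\jr^{-1-\sigma}W_{b+\delta,1}\bigr)
\subset\cO\bigl(\jr^{-2}\jv^{b-\delta}\ju^{-1-\delta}\bigr),\\
G&\in\cO\bigl(\jr^{-2-\sigma}W_{b+\delta,1}\bigr)
\subset\cO\bigl(\jr^{-2}\jv^{b-1}\ju^{-1-\delta}\Lambda^\sigma\bigr).
\end{align*}
By \eqref{eq:Qfinal}, $Q$ lies in the last class as well.

Let $w^\alpha$ solve $\Box w^\alpha=G^\alpha$ with zero Cauchy data. Since $\phi$ has good data, $|G^\alpha_{\le m}|\ls\jr^{-3}$ at $t=0$. Hence $w^\alpha$ has good data, by \eqref{eq:t0}. Lemma~\ref{lem:flat}, with $c=\delta$ and $s=0$, gives $w^\alpha\in\cO(W_{b,\delta})$. By \eqref{eq:Wnu} we also have $G^\alpha\in\cO(\jr^{-1}W_{b,\delta}/\nu)$. So Lemma~\ref{lem:derivative} applies, and
\[
\pa_\alpha w^\alpha\in\cO(W_{b,\delta}/\nu)
=\cO\bigl(\Lambda\ju^{-\delta}W_{b,1}\bigr)
\subset\cO\bigl(\Lambda^{1-\delta}W_{b,1}\bigr),
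\]
where we used $\Lambda\ls\ju$.

The remainder $\phi-\pa_\alpha w^\alpha$ has good data and solves the flat wave equation with source $G+Q$. By Lemma~\ref{lem:flat}, with $c=1$ and $s=\sigma$, it lies in $\cO(\Lambda^\sigma W_{b,1})$. Thus $\phi\in\cO(\Lambda^{1-\delta}W_{b,1})$, and \eqref{eq:step} follows.

\medskip\noindent\emph{Conclusion.}
We have $W_{0,\delta}\le W_{b,1}$ for $b\ge1$. Repeated use of \eqref{eq:step} with $c=1$ therefore gives $\phi\in\cO(W_{0,1})$. Proposition~\ref{prop:derivative} and \eqref{eq:Wnu} then give $\pa\phi\in\cO(\jr^{-1}\ju^{-2})$. These are the two bounds in Theorem~\ref{thm:main}(ii).
\end{proof}

\end{document}
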